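# Phase Slips of Every Size in the Forced Lorenz System

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations and a circuit experiment indicate that a sinusoidal force cannot lock the phase of the Lorenz oscillator perfectly. We prove this for the classical Lorenz equations under every sufficiently weak drive, periodic or not, and relative to every reference clock. For almost every initial condition, phase slips of each size occur at a positive rate, and the phase error grows at least logarithmically in time. For forcing of the $z$ equation we bound the rate of long turns from below, with an exponent that is sharp at zero forcing. A second theorem covers sinusoidal amplitudes up to $b(R-1)=72$, including the value $10$ used in the experiment. In a hyperbolic natural measure, irregular lobe switching requires either arbitrarily slow or arbitrarily fast turns.

**Some chaotic oscillators follow the rhythm of a weak external signal indefinitely. The Lorenz oscillator does not appear to be one of them: it occasionally lingers near a saddle and falls out of step. A finite record cannot show that such failures continue forever, that they reach any size, or that a better signal would not remove them. Here we prove all three statements for weak signals. The signal may be periodic, chaotic, or designed with full knowledge of the equations. For stronger sinusoidal signals, we show how the failures are tied to irregular switching between the two lobes.**

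## I. Introduction

A driven chaotic oscillator is phase synchronized when the number of its turns stays within a bounded distance of the number of cycles of the drive [1]. For the Lorenz attractor [2], Zaks *et al.* [3,4] found numerically that locked epochs are interrupted by slips, and explained this through unstable periodic orbits. Pujol-Peré, Calvo, Matías and Kurths [5] observed this *imperfect* phase synchronization in an analog circuit at one forcing amplitude. They reported slips of one and two turns, slow passages near the saddle, and small fast loops that they called pseudo-rotations. Zhao *et al.* [6] argued for a similar obstruction in coupled Lorenz-type oscillators.

The accepted explanation is that the free attractor contains an equilibrium, so that its return times are unbounded. The free attractor is rigorously understood [7–10], but this explanation is not a proof for the driven system. The drive could confine typical orbits to a part of the attractor that avoids the saddle. Also, if the drive itself slows down from time to time, long returns need not produce slips.

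The closest rigorous results that we know do not settle these points. Turaev and Shilnikov [11] showed that the saddle remains in a chain-transitive attractor under small periodic perturbations, which is a topological statement. Gianfelice and Vaienti [12] proved that, for a class of impulsive random forcings, the statistics converge as the forcing vanishes. Such convergence does not control arbitrarily long returns at a fixed amplitude.

We give a single amplitude threshold below which every drive fails against every clock, with quantitative bounds on the failures. The proof follows short curves of initial conditions. It uses Yomdin's idea of subdividing curves [13], and the idea, developed by Burguet [14], of counting the pieces to locate times of expansion. The added ingredient is a dichotomy: a curve either grows slowly, or contains both stalling and rotating orbits in a way that survives forcing.

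Section II defines the system and states the known results that we use. Section III contains the theorems and proofs. Section IV discusses their scope.

## II. System and Method

As in Refs. [3–5], we consider

$$\dot x=\sigma(y-x),\qquad \dot y=Rx-y-xz,\qquad \dot z=xy-bz+g(t),\tag{1}$$

with $g$ continuous. We also allow an extra vector field $G(t,x,y,z)$ on the right-hand side, polynomial of degree at most two in the state, with continuous coefficients. It can represent signals injected into other variables, drifting components, or one-way coupling to another oscillator. Unless stated otherwise, $\sigma=10$, $R=28$ and $b=8/3$.

Let $\zeta$ solve $\dot\zeta=-b\zeta+g$, taking the periodic solution when $g$ is periodic. Put $w=z-\zeta$ and $p=(x,y,w)$. For $G=0$,

$$\dot p=A(t)p+(0,-xw,xy),\qquad A(t)=\begin{pmatrix}-\sigma&\sigma&0\\R-\zeta(t)&-1&0\\0&0&-b\end{pmatrix}.\tag{2}$$

The origin $O$ is a solution of Eq. (2). Without forcing, its unstable eigenvalue $\lambda_0\approx11.83$ is the positive root of $\lambda^2+(\sigma+1)\lambda=\sigma(R-1)$.

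A perturbation is **$\varepsilon$-weak** if $\zeta$ and the coefficients of $G$ are at most $\varepsilon$ in modulus for $t\ge0$. For $g=E\sin\Omega t$ and $G=0$, this means $E\le\varepsilon\sqrt{b^2+\Omega^2}$. We write $X$ for the free vector field, $X^t$ for its flow, and $f_{t,t'}$ for the forced evolution of $p$. For bounded $\tau$ and small $\varepsilon$, the map $f_{t,t+\tau}$ is $C^1$-close to $X^\tau$ on compact sets, uniformly in $t$.

The phase is measured at the usual section $z=R-1$.

- A **turn** is completed at the end of each maximal interval on which $z>R-1$. We write $N(t)$ for the number completed by time $t$.
- A **stall** is a maximal interval on which $z<R-1$. We write $M_L(t)$ for the number of stalls of length at least $L$ that begin in $(0,t]$.
- A **clock** is any real function $\psi(t)$, chosen independently of the initial condition. Locking $1{:}1$ to a sinusoid corresponds to $\psi=\Omega t/2\pi$.
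- A **slip of size $k$** is an interval in which the number of turns differs from the increment of $\psi$ by at least $k$. We write $S_k(t)$ for the largest number of disjoint such intervals in $[0,t]$.

Synchronization is perfect when $N-\psi$ is bounded, that is, when slips of some size never occur.

We use the following facts about the free attractor $\Lambda$, whose only equilibrium is $O$. They rest on Tucker's computer-assisted theorem [7].

**(F1)** On a forward-invariant neighborhood $U_0$ of $\Lambda$ there is a continuous, invariant, uniformly contracted line field $E^s$. It is tangent to a continuous foliation whose leaves are contracted by the flow [10, Secs. 3.2 and 4.1].

**(F2)** On $\Lambda$, the field $E^s$ has an invariant complementary plane field that dominates it and along which area grows exponentially [7,8].

**(F3)** There is a hyperbolic periodic orbit $\Gamma\subset\Lambda$, crossing $z=R-1$, such that both stable manifolds $W^s(\Gamma)$ and $W^s(O)$ are dense in $U_0$.

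Fact (F3) holds because the one-dimensional quotient of the return map is expanding and locally eventually onto [7; 9, Sec. 2]. Every interval therefore has an image containing the discontinuity, and one containing a fixed choice of periodic point.

By (F2), we can choose a time $T$, a compact neighborhood $U\subset U_0$ of $\Lambda$, and a cone field on $U$ with three properties. The map $X^T$ sends $U$ into its interior, sends the cones strictly into themselves, and multiplies the area of planes in the cones by more than $4$. These properties persist for $f_{t,t+T}$ when $\varepsilon$ is small. Defining $\eta$ by $e^{4\eta T}=2$, we obtain

$$\|Df_{0,t}(p)\|\ge e^{4\eta t}\qquad(p\in U,\ t\in T\mathbb N).\tag{3}$$

Forced orbits starting in $U$ remain in a fixed ball. Let $K$ be a common Lipschitz constant for the forced fields on the complex $1$-neighborhood of that ball. The letters $c$ and $C$ denote positive constants that may change from line to line.

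## III. Results

**Theorem 1 (arbitrary weak drives).** *There are a neighborhood $V$ of $\Lambda$ and constants $\varepsilon,c,C>0$ such that the following holds for every $\varepsilon$-weak perturbation.*

*(a) For every clock, every integer $k\ge1$ and every $t>0$,*

$$\operatorname{vol}\{p\in V: S_k(t)<r_kt\}\le Ce^{-r_kt},\qquad r_k=ce^{-Ck}.\tag{4}$$

*(b) If $G=0$, then for every $L\ge1$ and $t>0$,*

$$\operatorname{vol}\{p\in V: M_L(t)<m_Lt\}\le Ce^{-m_Lt},\qquad m_L=ce^{-\lambda L}.\tag{5}$$

*Here $\lambda$ is the positive root of $\lambda^2+(\sigma+1)\lambda=\sigma(R-1+\sup|\zeta|)$. If $g$ is periodic, $\lambda$ can instead be the largest Floquet exponent of $O$, with $c$ then depending on $g$.*

**Corollary.** *For each $\varepsilon$-weak perturbation and each clock, almost every $p\in V$ satisfies*

$$\liminf_{t\to\infty}\frac{S_k(t)}t\ge r_k\quad\text{for all }k,\qquad \liminf_{t\to\infty}\frac{\sup_{s\le t}|N(s)-\psi(s)|}{\ln t}\ge\frac1{2C}.$$

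*If $G=0$, the longest stall begun by time $t$ lasts at least $(1-o(1))\lambda^{-1}\ln t$.*

*Proof.* Apply the Borel–Cantelli lemma along integer $t$. First keep $k$ fixed. Then take $k=\lfloor(1-\delta)C^{-1}\ln t\rfloor$ in Eq. (4), or $L=(1-\delta)\lambda^{-1}\ln t$ in Eq. (5), and let $\delta\to0$. A slip of size $k$ forces $|N-\psi|\ge k/2$ at one of its ends. ∎

The clock may be the turn count of another oscillator. Thus a Lorenz oscillator does not phase synchronize with any master to which it is weakly coupled. Nor do two Lorenz oscillators phase synchronize through a common weak signal, except for a null set of initial conditions.

The second theorem needs no weak-forcing assumption. Let $F$ be the map over one period of a sinusoidal drive. A *hyperbolic SRB measure* is an ergodic $F$-invariant probability with a positive Lyapunov exponent, no zero exponent, and absolutely continuous conditional measures on unstable manifolds. This is the standard model of an observable chaotic state.

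A *half-turn* is the interval between consecutive sign changes of $z-(R-1)$. The *lobe sequence* lists the signs of $x$ at the upward sign changes. It is well defined for $E<b(R-1)$, because at those times $xy\ge b(R-1)-g>0$.

**Theorem 2 (finite amplitude).** *Let $\sigma,b,\Omega>0$, $R>1$, $G=0$ and $g=E\sin\Omega t$, with $0<E<b(R-1)$. For every hyperbolic SRB measure $\mu$, at least one of the following holds along $\mu$-almost every orbit.*

*(i) The lobe sequence is periodic.*

*(ii) There is $c>0$ such that $\liminf_{t\to\infty}M_L(t)/t\ge ce^{-\lambda L}$ for all $L\ge1$. Here $\lambda$ is the largest Floquet exponent of $O$, and $0<\lambda<\lambda_0$.*

*(iii) For every $\tau>0$, half-turns shorter than $\tau$ occur at a positive rate.*

### A. Passage near the saddle

**Lemma 1.** *Let $\sigma,b>0$, $R>1$, $G=0$ and $\sup|\zeta|<R-1$. Choose $\lambda$ in either of the ways described in Theorem 1(b).*

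*(a) The propagator of $\dot p=A(t)p$ satisfies $\|\Psi(t,t')\|\le C_0e^{\lambda(t-t')}$ for $t\ge t'$. If $g$ is periodic and nonconstant with zero mean, then $O$ is a hyperbolic saddle whose largest Floquet exponent lies in $(0,\lambda_0)$.*

*(b) Let $p_*$ solve Eq. (2), with $\int_{t_0}^\infty|p_*|\,dt\le C_1$. For each $\delta>0$ there is $c=c(\delta,\lambda,C_0,C_1)>0$ such that, for every $L$, a solution with $|p(t_0)-p_*(t_0)|\le ce^{-\lambda L}$ satisfies $|p-p_*|\le\delta$ on $[t_0,t_0+L]$.*

*Proof.* (a) For the linear system, $\kappa=\dot x/x$ obeys

$$\dot\kappa=\sigma(R-1-\zeta)-(\sigma+1)\kappa-\kappa^2.$$

Let $\lambda_\pm$ be the positive roots of $\lambda^2+(\sigma+1)\lambda=\sigma(R-1\pm\sup|\zeta|)$. The interval $[\lambda_-,\lambda_+]$ is forward invariant. Take a solution in it, which can be chosen periodic when $\zeta$ is periodic.

The $(x,y)$ block of $A$ has positive off-diagonal entries, so its propagator has nonnegative entries. It also has the positive solution $e^{\int\kappa}(1,1+\kappa/\sigma)$. Hence $\|\Psi(t,t')\|\le C\exp\int_{t'}^t\kappa$. This proves both versions of the bound. For $\lambda=\lambda_+$, the constant $C_0$ is uniform over weak drives.

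In the periodic case the Floquet exponents are $\lambda=\langle\kappa\rangle>0$, $-(\sigma+1)-\lambda$ and $-b$. If $\langle g\rangle=0$, averaging the equation for $\kappa$ gives

$$\lambda^2+(\sigma+1)\lambda=\sigma(R-1)-\langle(\kappa-\lambda)^2\rangle.\tag{6}$$

For nonconstant $g$, the function $\kappa$ is nonconstant, so $\lambda<\lambda_0$.

(b) Put $d=p-p_*$. The quadratic terms for the two solutions differ by at most $2(|p_*|+|d|)|d|$. Gronwall's inequality gives

$$|d(t)|\le C_0|d(t_0)|e^{\lambda(t-t_0)}\exp\Big[2C_0\int_{t_0}^t(|p_*|+|d|)\Big].$$

As long as $|d(t)|\le\delta e^{-\lambda(t_0+L-t)}$ and $t\le t_0+L$, the integral is at most $C_1+\delta/\lambda$. For small $c$, the displayed estimate then improves this bound by a factor of two. The bound therefore persists up to $t_0+L$. ∎

### B. Curves of initial conditions

For $n\in T\mathbb N$, put $\rho=e^{-Kn}$, $m=\lceil\log_2(2/\rho)\rceil$ and $B=60m^2$. Since $B=O(n^2)$, we can fix $n$ so that

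$$B\le e^{\eta n}.\tag{7}$$

Let $D=\{s\in\mathbb C:|s|<2\}$. An **arc** is a holomorphic map $\gamma:D\to\mathbb C^3$ with $\gamma([-1,1])\subset U$ and $\operatorname{diam}\gamma(D)\le\rho$. By Montel's theorem, the set $\mathcal K$ of arcs is compact under locally uniform convergence. By Cauchy's estimate, $|\gamma'|\le\rho$ on $[-1,1]$. Lengths always refer to this real interval.

For an interval $J\subset[-1,1]$, let $\theta_J$ be the increasing affine map of $[-1,1]$ onto $J$. Since $\theta_J(D)\subset D$, the restriction $\gamma\circ\theta_J$ of an arc is again an arc.

**Lemma 2 (subdivision).** *Let $\gamma$ be an arc, let $f=f_{t,t+n}$, and let $\ell$ be the length of $f\circ\gamma$. Then $\ell\le2$. Moreover, $[-1,1]$ can be cut into at most $B(1+\ell/\rho)$ intervals $J$ for which $f\circ\gamma\circ\theta_J$ is an arc.*

*Proof.* Since $\rho e^{Kn}=1$, the map $f\circ\gamma$ is holomorphic on $D$ and stays within distance $1$ of its value at $0$. Its length is at most $2\rho e^{Kn}=2$.

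Cut $[-1,1]$ into at most $1+\ell/\rho$ intervals whose images have length at most $\rho$. Rescale one of them to $[-1,1]$ and subtract the value at its midpoint. The resulting map $\phi$ satisfies $|\phi|\le\rho$ on $[-1,1]$ and $|\phi|\le2$ on $D$.

Apply the three-circles theorem to $\phi((\xi+\xi^{-1})/2)$ on $1\le|\xi|\le2$. For $|\xi|\le2^{1/m}$ it gives $|\phi|\le\rho(2/\rho)^{1/m}\le2\rho$. The corresponding ellipse contains the neighborhood of $[-1,1]$ of radius

$$d=\frac1{5m^2}\le\cosh\Big(\frac{\ln2}m\Big)-1.$$

For $s_0\in[-1,1]$, we thus have $|\phi-\phi(s_0)|\le3\rho$ on the disc of radius $d$ about $s_0$. By the Schwarz lemma, the image of the concentric disc of radius $d/6$ has diameter at most $\rho$. It suffices to cut the interval into $12/d=B$ equal parts. ∎

We next fix small blocks around $O$ and $\Gamma$. Near $O$, use analytic coordinates $(u,v)\in\mathbb R\times\mathbb R^2$ that diagonalize the linear part of $X$ and make the local stable manifold $u=0$. The free flow is then

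$$\dot u=u\,a(u,v),\qquad \dot v=P(u,v),\qquad a(0)=\lambda_0.$$

Near $\Gamma$, use Floquet coordinates $(u,v,\vartheta)$, again with local stable manifold $u=0$. Here we work on the universal cover of a tube, so that the sign of $u$ is defined.

The blocks $\mathcal B_O$ and $\mathcal B_\Gamma$ are given by $|u|,|v|\le\delta$. Choose $h\in(0,1)$ so that $\Gamma$ reaches both levels $w=R-1\pm4h$, and let $T_1$ be twice its period. For small $\delta$ and small $\varepsilon<h$, the following hold.

**(B1)** In both blocks the free flow crosses $|v|=\delta$ strictly inwards, and $u\dot u>0$ wherever $u\ne0$.

**(B2)** In $\mathcal B_O$ we have $w<1$, $a\ge\lambda_0/2$ and $\langle\partial_vP\,e,e\rangle\le-2|e|^2$. On its faces $|u|=\delta$, we have $X\notin E^s$.

**(B3)** Within time $T_1$, a forced orbit starting in $\mathcal B_\Gamma$ rises above $w=R-1+2h$ and then falls below $w=R-1-2h$.

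**(B4)** If $G=0$, a forced orbit that stays in $\mathcal B_O$ for $t\ge t_0$ satisfies $|p(t)|\le Ce^{-2(t-t_0)}$.

The last assertion of (B2) holds because, on those faces, the $u$ component of $X$ is a definite fraction of $|X|$, while $E^s$ is nearly parallel to $u=0$.

For (B4), the forced field differs from the free linear part by $O((\delta+\varepsilon)|p|)$. The cone $|u|>|v|$ is therefore forward invariant, and $|u|$ grows exponentially in it. An orbit that never leaves must have $|u|\le|v|$, and then $d|v|/dt\le-2|v|$.

Call an arc **transverse** if $\gamma'(s)$, $X(\gamma(s))$ and $E^s(\gamma(s))$ span $\mathbb R^3$ for some $s\in[-1,1]$.

**Lemma 3.** *If $\gamma$ is not transverse, the length of $X^t\circ\gamma$ is at most $C_\gamma(1+t)$.*

*Proof.* By compactness it suffices to work near each $s_0\in[-1,1]$.

Suppose first that $X\notin E^s$ at $\gamma(s_0)$. Near $s_0$ we can write $\gamma'=\alpha X+e$, with $e\in E^s$ and with $\alpha$ and $e$ bounded. The vector $DX^tX=X\circ X^t$ is bounded, and $E^s$ is contracted. Hence $|\partial_sX^t\gamma|$ is bounded uniformly in $t$.

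Otherwise $X\in E^s$ at $\gamma(s_0)$. The speed along this orbit tends to zero, so the orbit converges to $O$. After a fixed time, the curve near $s_0$ lies inside $\mathcal B_O$, with $u(s_0)=0$. If $u(s)$ vanishes identically, (B2) shows that the curve contracts.

If it does not, analyticity gives $|\omega|\le C/|s-s_0|$ for $\omega=\partial_su/u$. Write $v'=\partial_sv$. Inside the block,

$$\dot\omega=(\partial_ua)\,u\omega+(\partial_va)\,v',\qquad \dot v'=(\partial_uP)\,u\omega+(\partial_vP)\,v'.$$

Put $Y=|\omega|+C_2|v'|$, with $C_2=1+\sup|\partial_va|$. By (B2), $\dot Y\le C|u|Y$, and $\int|u|\,dt\le2\delta/\lambda_0$ up to the exit time. Thus

$$|\partial_sX^t\gamma|\le\frac C{|s-s_0|}$$

until the orbit exits. At the exit, $X$ and $E^s$ are uniformly independent and their span contains $\partial_sX^t\gamma$. The argument of the first case extends the bound to all later times.

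Finally, $|\partial_sX^t\gamma|\le Ce^{Kt}$. The integral over $s$ of the smaller of these two bounds is $O(1+t)$. ∎

**Lemma 4.** *Every transverse arc has a neighborhood in $\mathcal K$, and constants $t_0,\varepsilon>0$, with the following property. Launch any arc of this neighborhood at any time, under any $\varepsilon$-weak perturbation, and measure time from the launch. Then the arc has two parameters $s_\Gamma$ and $s_O$ such that:*

- *the orbit of $s_\Gamma$ lies in $\mathcal B_\Gamma$ for all $t\ge t_0$;*
- *the orbit of $s_O$ exceeds $w=R-1+2h$ before $t_0$, and lies in $\mathcal B_O$ for all $t\ge t_0$.*

*Proof.* Take any open parameter interval on which the three directions are independent. Flowing it freely for a short time produces a surface transverse to $E^s$. The stable leaves of all points in some open set cross this surface. By (F3), the interval therefore meets both $W^s(\Gamma)$ and $W^s(O)$. These intersections are transverse, because the tangent planes of the stable manifolds there are spanned by $X$ and $E^s$.

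Choose first an intersection with $W^s(\Gamma)$. Its free orbit eventually exceeds $R-1+3h$. So do the orbits of a small parameter interval around it, at the same time $t_2$. Inside that interval choose an intersection with $W^s(O)$.

Consider either intersection. At some time $t_1>t_2$, a short subarc around it lies in the interior of the corresponding block. At the ends of this subarc, $u$ has opposite signs and $|u|>\delta'$ for some $\delta'>0$. These conditions, and the height $w>R-1+2h$ at time $t_2$, persist for nearby arcs and weak perturbations.

By (B1), a sufficiently weak perturbation still crosses $|v|=\delta$ inwards, and still increases $|u|$ where $\delta'\le|u|\le\delta$. The two ends therefore exit through opposite faces. The parameters that first exit through $u=\delta$ and those that first exit through $u=-\delta$ form disjoint, nonempty, open sets. By connectedness, some parameter never exits; this is Ważewski's argument. Take $t_0$ to be the larger of the two times $t_1$. ∎

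### C. Proof of Theorem 1

**Step 1: a finite cover.** Call the neighborhoods in Lemma 4 *active*.

For a nontransverse arc, let $\ell_i$ be its length after time $in$. By Lemma 3, there is $j$ such that

$$1+\rho^{-1}\sum_{i=1}^j\ell_i<e^{\eta nj}$$

for the free flow. This strict inequality persists on a neighborhood of the arc, for all sufficiently weak perturbations and all launch times. Call such a neighborhood *quiet*.

Repeated use of Lemma 2 produces $a_i$ arcs after time $in$, where $a_0=1$ and $a_i\le B(a_{i-1}+\ell_i/\rho)$. By Eq. (7), an arc in a quiet neighborhood therefore splits after time $jn$ into at most $e^{2\eta nj}$ arcs.

Cover $\mathcal K$ by finitely many active and quiet neighborhoods. This fixes $\varepsilon$, a common $t_0$, and an upper bound $j_*\geq1$ for the numbers $j$. None of these depends on the drive, the clock, $k$ or $L$.

**Step 2: a counting estimate.** Fix $q\in(0,1)$. Suppose that $\mathcal E_0,\mathcal E_1,\dots$ are Borel conditions on an orbit with the following property:

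> Every active arc launched at time $in$ contains an interval of relative length $q$ whose orbits satisfy $\mathcal E_i$.

Let $V\subset U$ be a finite union of open coordinate cubes, of side at most $\rho/2$, covering $\Lambda$. Put $Q=3B(1+2/\rho)$ and define $\beta$ by $Q^\beta=e^{\eta n}$. We claim that, for every integer $I\ge1$,

$$\operatorname{vol}\Big\{p\in V:\ \#\{i<I:\mathcal E_i\text{ holds}\}<\tfrac14\beta qI\Big\}\le Ce^{-cqI}.\tag{8}$$

Let $\gamma_0$ be a segment crossing one of the cubes parallel to an axis. It is an arc. We subdivide its parameter interval recursively. A *piece of generation $i$* is an interval $J$ for which $f_{0,in}\circ\gamma_0\circ\theta_J$ is an arc. Start with $[-1,1]$ in generation $0$, and assign each piece a member of the cover containing its arc.

- A quiet piece is split into at most $e^{2\eta nj}$ pieces of generation $i+j$.
- In an active piece, *mark* an interval of relative length $q$ on which $\mathcal E_i$ holds. Cut at its ends and apply Lemma 2 to each part. This gives at most $Q$ pieces of generation $i+1$.

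Stop a branch when its generation reaches or exceeds $I$. For a final piece $J$, let $i(J)\le I+j_*$ be its generation. Let $\nu(J)$ count its active ancestors, and let $\chi(J)$ count the marked intervals containing it. Then

$$\sum_Je^{-2\eta n\,i(J)}Q^{-\nu(J)}\le1,\qquad \sum_J\frac{|J|}2\,e^{-\chi(J)}\Big(1-\frac q2\Big)^{-\nu(J)}\le1.\tag{9}$$

Both sums start at $1$, and no subdivision increases them. For the first, this follows from the bounds on the number of children. For the second, it follows from $1-q+q/e\le1-q/2$.

Call a parameter $s$ *expanding* if $Df_{0,In}$ stretches the direction of the segment at $\gamma_0(s)$ by at least $e^{4\eta nI}/\sqrt3$. On a final piece, the derivative bound for arcs gives

$$|\partial_sf_{0,In}\gamma_0|\le\frac{2\rho e^{Knj_*}}{|J|}.$$

A final piece containing an expanding parameter therefore has $|J|\le Ce^{-4\eta nI}$.

By the first inequality in (9), at most $Ce^{3\eta nI}$ final pieces have $\nu\le\beta I$. The expanding parameters in these pieces have total length at most $Ce^{-\eta nI}$.

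By the second inequality, the pieces with $\nu>\beta I$ and $\chi<\beta qI/4$ have total length at most

$$2e^{\beta qI/4}e^{-\beta qI/2}=2e^{-\beta qI/4}.$$

Every remaining expanding parameter satisfies at least $\beta qI/4$ of the conditions $\mathcal E_i$ with $i<I$. By Eq. (3), each point of $V$ is expanding for at least one of the three coordinate directions. Fubini's theorem, summed over the cubes and directions, proves Eq. (8).

**Step 3: part (a).** Put $L=2kT_1$, and let $\mathcal E_i$ say that the window

$$W_i=[in+t_0,\ in+t_0+L]$$

is a slip of size $k$.

Consider an active arc launched at time $in$. Parameters within $ce^{-KL}$ of $s_O$ or $s_\Gamma$ follow the corresponding orbit within distance $h$ until the window ends. Those near $s_O$ complete no turn in $W_i$, by (B2). Those near $s_\Gamma$ complete at least $2k$ turns, by (B3).

If the clock advances by at least $k$ during $W_i$, use an interval near $s_O$. Otherwise use one near $s_\Gamma$. In either case $\mathcal E_i$ holds there, so Eq. (8) applies with $q=ce^{-KL}$.

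Take $I=\lfloor(t-t_0-L)/n\rfloor$. Any collection of the windows contains a disjoint subcollection with at least the fraction $1/(2+L/n)$ of its members. After adjusting the constants, this proves Eq. (4) for $t\ge2(t_0+L+n)$. For smaller $t$, we can make $r_kt\le1$, and the bound holds by enlarging $C$.

**Step 4: part (b).** Now let $\mathcal E_i$ say that $z>R-1$ at some time in $[in,in+t_0]$, and that $z<R-1$ throughout $W_i$, with $L\ge1$ arbitrary.

By (B4), Lemma 1(b) applies to the orbit of $s_O$ from time $in+t_0$ onwards. Hence $\mathcal E_i$ holds on an interval of relative length $q=ce^{-\lambda L}$.

Each such event gives a stall of length at least $L$ beginning in $[in,in+t_0]$. A single stall is counted at most $1+t_0/n$ times. Equation (8), with $I=\lfloor(t-t_0)/n\rfloor$, gives Eq. (5). Small $t$ is handled as in Step 3. ∎

### D. Proof of Theorem 2

**Lemma 5.** *Under the hypotheses of Theorem 2, $z-(R-1)$ changes sign infinitely often along every forward orbit outside $W^s(O)$.*

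*Proof.* Forward orbits are bounded, by the usual Lyapunov function $x^2+y^2+(z-\sigma-R)^2$. No solution has $x\equiv y$ and $z\equiv R-1$. Indeed, $x$ would then be constant, while $x^2=b(R-1)-g(t)$.

Suppose that eventually $z\ge R-1$. A direct computation gives

$$\frac d{dt}\Big[\frac{x^2}{2\sigma}+\frac{y^2}2+\frac{(z-R+1)^2}2\Big]=-(x-y)^2-(z-R+1)(bz-g).$$

Since $bz-g>0$, LaSalle's principle forces $x=y$ and $z=R-1$ on the limit set. This has just been excluded.

Suppose instead that eventually $z\le R-1$. From $\ddot x+(\sigma+1)\dot x=\sigma(R-1-z)x$ we obtain

$$\frac d{dt}\big(e^{(\sigma+1)t}x\dot x\big)=e^{(\sigma+1)t}\big[\dot x^2+\sigma(R-1-z)x^2\big]\ge0.$$

Thus $x^2$ is eventually monotone, and $x$ is constant on the limit set. There $y=x$ and $x(R-1-z)=0$. The case $x\ne0$ has been excluded, so $x,y\to0$. Then $\dot w=xy-bw$ gives $w\to0$. ∎

We use two standard properties of hyperbolic SRB measures [15,16].

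- For almost every $p$, the local unstable manifold lies in $\operatorname{supp}\mu$, and the conditional measure on it has a positive continuous density near $p$.
- Almost every point belongs to a Pesin block, on which local stable and unstable manifolds have uniform size, vary continuously and are transverse.

Also $\mu(W^s(O))=0$, since the only invariant probability on $W^s(O)$ is the point mass at $O$.

Assume that (iii) fails. By the ergodic theorem, there is $\tau>0$ such that almost every orbit has no half-turn shorter than $\tau$. Let $\mathcal S$ be the compact invariant set swept out by $\operatorname{supp}\mu$ in the phase space extended by the phase of the drive.

**Continuity of the lobe sequence.** The zeros of $z-(R-1)$ are isolated, by analyticity and Lemma 5. Sign changes persist under small changes of the orbit, so they are $\tau$-separated on every orbit in $\mathcal S$.

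Take a window shorter than $\tau$ around a zero of one such orbit, containing no other zero. A nearby orbit in $\mathcal S$ has at most one sign change in this window. Comparing signs at the ends shows that it has one exactly when the given orbit does.

Thus, over bounded times, the sign changes of nearby orbits in $\mathcal S$ correspond one to one, with the same directions and lobe labels. By compactness, two orbits in $\mathcal S$ that converge to each other have lobe sequences with a common tail.

For a typical point $p$, take a small disc $\Delta$ around $p$ in its unstable manifold. Choose it so that one upward sign change at positive time persists on all of $\Delta$, and so that the conditional density is bounded below on $\Delta$. Index the lobe sequences on $\Delta$ from that sign change. There are two cases.

**Case 1: for some typical $p$, all points of $\Delta\setminus W^s(O)$ have the same lobe sequence.** Being typical, $p$ lies in the support of the restriction of $\mu$ to some Pesin block. The stable manifolds of nearby points of this block meet $\Delta$.

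A set of positive measure therefore has lobe sequences sharing a tail with that of $p$. There are only countably many such sequences, so one of them is shared by a set of positive measure. By Poincaré recurrence, it equals one of its positive shifts and is periodic. Ergodicity gives (i).

**Case 2: for every typical $p$, two points of $\Delta\setminus W^s(O)$ have different labels at some index.** Join them by a segment in a chart of $\Delta$. If $\dim\Delta>1$, thicken it to a thin tube of parallel segments, whose ends still have different labels at that index.

Every one of these segments meets $W^s(O)$. Otherwise, Lemma 5 and the continuity just proved would make that label constant along the segment.

Fix $\delta_0>0$ so that $|p|\le2\delta_0$ implies $z<R-1$. Fix $\theta>0$ smaller than the contraction rates at $O$. The manifold $W^s(O)$ is the increasing union of the closed sets

$$Z_j=\{p:\ |f_{0,t}(p)|\le\delta_0e^{-\theta(t-j)}\text{ for all }t\ge j\},\qquad j\in\mathbb N.$$

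For some $j$ exceeding the time of the initial sign change, a positive-measure family of the segments meets $Z_j$.

Let $\mathcal E_{j,L}$ be the set of points whose orbits have $z>R-1$ at some time in $[0,j]$ and $z<R-1$ throughout $[j,j+L]$. By Lemma 1(b), each segment of the family contains an interval of length at least $ce^{-\lambda L}$ in $\mathcal E_{j,L}$. The conditional measure $\mu_p$ therefore satisfies

$$\inf_{L\in\mathbb N}e^{\lambda L}\mu_p(\mathcal E_{j,L})>0.$$

Some single $j$ works for a set of points $p$ of positive measure. Integrating over $p$ gives $\mu(\mathcal E_{j,L})\ge ce^{-\lambda L}$ for all $L\in\mathbb N$.

Each stall accounts for at most $1+j\Omega/2\pi$ visits of the $F$-orbit to $\mathcal E_{j,L}$. The ergodic theorem gives (ii), and Lemma 1(a) gives $0<\lambda<\lambda_0$. ∎

## IV. Discussion

Theorem 1 turns the observations of Refs. [3–5] into a proof for weak forcing, and extends them to arbitrary waveforms and clocks. Slips of every size recur at a positive rate for almost every initial condition. They occur for a fixed deterministic drive, so random noise is not needed to produce them. Equation (4) also bounds the lifetime of synchronization: the volume of initial conditions that avoid a slip of a given size decays exponentially in time.

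The exponent in Eq. (5) is optimal at zero forcing. There, the return time is $-\lambda_0^{-1}\ln|\xi|+O(1)$, where $\xi$ is the quotient coordinate measured from the stable manifold of the saddle [9]. The invariant density of $\xi$ is bounded [17], so stalls longer than $L$ have rate $O(e^{-\lambda_0L})$. By Eq. (6), sinusoidal forcing strictly lowers the exponent. Sufficiently long stalls are therefore *more* frequent under a weak sinusoidal drive than without it.

Theorem 2 includes the amplitude, frequencies and measured component values of the circuit in Ref. [5]. Its alternatives (ii) and (iii) are limiting forms of the slow turns and pseudo-rotations reported there. In case (ii), slips of size $k$ from $1{:}1$ locking have rate at least $ce^{-2\pi\lambda k/\Omega}$. Consequently, a perfectly synchronized hyperbolic SRB state whose half-turns are bounded below in duration must visit the lobes in a periodic order.

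Three limitations remain. The threshold in Theorem 1 is not computed, and we do not claim that it includes $E=10$. At that amplitude we have Theorem 2, which assumes a hyperbolic SRB measure. Finally, we prove that the phase error is unbounded, but we do not prove that it diffuses or derive the approximate frequency plateau seen in the experiment.
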